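\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\hH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\M}{\mathbf M}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
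\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nat}{Nat}

\begin{document}

\title[Galois extensions with prescribed $K$-theory]
{Galois extensions of Hopf algebroids\\ with prescribed $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a faithfully flat Galois extension $B\subseteq A$, the monoid of finitely
generated projective $B$-modules carries an action of the fusion semiring of
the structure Hopf algebroid. It is shown that every conical monoid with an
order unit and such an action arises in this way, from a versal extension of a
hereditary algebra. This holds for all locally finite Hopf algebroids, in
particular for all Hopf algebras with a bijective antipode over an
algebraically closed field. Every module over the Grothendieck ring of
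comodules is realised as $K_0(B)$, with $B$ purely infinite simple and with
trivial centraliser in $A$. Cleft extensions are characterised by the modules
associated to simple comodules, the possible kernels of Chern-Galois characters
are determined, and all characteristic classes with values in algebraic
$K$-theory are found.
\end{abstract}
\maketitle

\section{Introduction}

A faithfully flat Galois extension $B\subseteq A$ is the algebraic model of a
principal bundle. Each finite comodule $V$ of the structure Hopf algebra, or
Hopf algebroid, gives a finitely generated projective $B$-module, the associated
vector bundle. The simplest extensions are the cleft ones. They were described
for Hopf algebras by Doi and Takeuchi \cite{DT}, for Hopf algebroids by B\"ohm
and Brzezi\'nski \cite{BB}, and recently without the use of an antipode by Han
and Schauenburg \cite{HS}. One usually proves that an extension is not cleft by
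computing an invariant of its associated modules, such as the Chern-Galois
character \cite{BH}, \cite{BB2}. Behind all such computations lies the
following problem: {\em which systems of associated modules can a Galois
extension have?}

This paper solves the problem for every locally finite Hopf algebroid
(Definition~\ref{def.lf}). Over an algebraically closed field, this class
contains all Hopf algebras with a bijective antipode, the weak Hopf algebras of
all fusion categories, and the coordinate algebras of transitive affine
groupoids. Neither cosemisimplicity nor finite dimensionality is assumed.

There are some evident constraints. The monoid $\cV(B)$ of finitely generated
projective $B$-modules is conical and has the order unit $u=[B]$. The semiring
$\Lambda$ of classes of finite comodules acts on $\cV(B)$, and the module
associated to $V$ has the class $[V]u$. Our main result,
Theorem~\ref{thm.main}, states that {\em there are no other constraints}. Every
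conical monoid with an order unit and an action of $\Lambda$ comes from a
faithfully flat Galois extension. Its base can be chosen hereditary, and the
extension can be chosen to map to every other one whose associated modules
satisfy the given relations. Theorem~\ref{thm.simple} shows that, at the level
of $K_0$, no new constraint appears if one demands that $B$ be simple and have
trivial centraliser in $A$.

Several questions about all Galois extensions of a given Hopf algebroid can be
answered as a result. Theorem~\ref{thm.cleft} expresses the cleft property in
terms of the modules associated to simple comodules, and
Corollary~\ref{cor.hopf} shows that $K_0$ cannot detect it. In characteristic
zero, the kernels of Chern-Galois characters are precisely the left ideals of
the Grothendieck ring with a torsion-free quotient (Theorem~\ref{thm.chern}).
The characteristic classes with values in $K_n(B)$ are precisely the elements
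of $K_n$ of the category of finite comodules (Theorem~\ref{thm.classes}). The
constructions depend only on this category, and they work in any tensor
category. Thus every representation of the Grothendieck ring of a tensor
category by non-negative integer matrices lifts to an action on the projective
modules of a hereditary algebra (Corollary~\ref{cor.nim}).

The closest earlier results are the following. For the trivial Hopf algebra,
Theorem~\ref{thm.main} is the realisation theorem of Bergman \cite{Ber2} and
Bergman and Dicks \cite{BD}. For the group algebra of an abelian group it is
contained in a theorem of Hazrat, Li and Preusser \cite[Theorem~8.1]{HLP}. The
analogue of Theorem~\ref{thm.simple} for $C^*$-algebras is the problem of
lifting a module over a fusion ring to an action on a Kirchberg algebra. There
the answer is negative in general. Kitamura \cite{Kit} proved that, for a
unitary fusion category, countable modules do lift if a certain integer acts
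invertibly on them. Classifying spaces for compact matrix quantum groups, which
are relatives of the extensions used in Theorem~\ref{thm.classes}, were
constructed by Durdevi\'c \cite{Dur}.

As in \cite{Ber2} and \cite{HLP}, we adjoin universal isomorphisms and rely on
Bergman's theory of coproducts. The new difficulty comes from non-split
sequences of comodules. They must all become split over the extension, and
everything that is adjoined must be natural with respect to a category that is
not semisimple. Lemma~\ref{lem.exact} provides free coordinates for such data.
It implies that the universal equivariant construction is a retract of an
ordinary Bergman construction (Proposition~\ref{prop.univ}), and all the
invariants are read off from this retraction.

\medskip

\noindent{\bf Notation.} We work over a field $k$. Algebras are associative and
unital, categories and functors are $k$-linear, and $0\in\NN$. Associativity
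constraints are suppressed. For an essentially small additive category $\cP$,
we denote by $\cV(\cP)$ the monoid of isomorphism classes in the idempotent
completion of $\cP$, and by $K_n(\cP)$, $n\geq 0$, the $K$-groups of this
completion. Numbered statements of \cite{BB} are those of its corrected arXiv
version.

\section{Preliminaries}

\subsection{Locally finite Hopf algebroids}

Let $\hH$ be a Hopf algebroid in the sense of \cite[Section~2.2]{BB}, with total
algebra $H$, left bialgebroid $\hH_L$ over $L$ and right bialgebroid $\hH_R$
over $R$. The category $\M^\hH$ of right $\hH$-comodules is monoidal, with
product $\ot=\ot_R$ and unit $\one=R$ \cite[Theorem~2.7]{BB}. If $H$ is flat as
a left $L$-module and as a left $R$-module, then $\M^\hH$ is isomorphic to the
category of comodules of either bialgebroid \cite[Theorem~2.5]{BB}. In this case
it is a Grothendieck category, and the forgetful functor is exact.

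\begin{definition}\label{def.lf}
A Hopf algebroid $\hH$ with these flatness properties is {\em locally finite}
if
\begin{itemize}
\item[(a)] every comodule is the union of its subcomodules of finite length;
\item[(b)] the comodules of finite length form a monoidal subcategory $\cC$ with
finite dimensional hom-spaces, in which every object has a left and a right
dual;
\item[(c)] the comodule $\one$ is simple, and $\End^\hH(S)=k$ for every simple
comodule $S$.
\end{itemize}
\end{definition}

\begin{example}
Let $k$ be algebraically closed. The following are locally finite: Hopf algebras
with a bijective antipode; weak Hopf algebras with a bijective antipode and a
simple unit comodule; coordinate algebras of transitive affine groupoids
\cite{Del}. Every fusion category is the category $\cC$ of a weak Hopf algebra,
by a theorem of Hayashi (cf.\ \cite{Ost}).
\end{example}

{\bf Convention.} From now on $\hH$ is locally finite, and $\Irr$ is a set of
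representatives of its simple comodules.

The category $\M^\hH$ is the ind-completion of $\cC$. Thus
$X\mapsto\Hom^\hH(-,X)$ identifies it with the category of left exact
contravariant functors from $\cC$ to vector spaces. The tensor product is exact,
by (a) and (b). Tensoring with a non-zero comodule is faithful, because the
coevaluation maps of a non-zero object of $\cC$ are monomorphisms by (c).

\subsection{Fusion monoids}

Let $\Gr$ be the Grothendieck ring of $\cC$. The {\em fusion semiring}
$\Lambda\subseteq\Gr$ consists of the classes $[V]$ of objects of $\cC$.
Additively, it is the free commutative monoid on $\Irr$.

A {\em fusion monoid} is a commutative monoid $M$ with a unital, associative and
biadditive left action of $\Lambda$, which is {\em conical}, i.e.\ $x+y=0$
implies $x=y=0$. Homomorphisms are additive and $\Lambda$-linear. An
{\em order unit} is an element $u\neq 0$ such that every element of $M$ is a
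summand of some $nu$, $n\in\NN$. If $V\neq0$, then $[\one]$ is a summand of
$[V^*][V]$, where $V^*$ is a dual of $V$. Hence, in a fusion monoid,
\begin{equation}\label{eq.nonzero}
[V]x\neq 0,\qquad\textrm{whenever } V\neq 0\textrm{ and } x\neq 0.
\end{equation}

A functor from $\cC$ to an additive category is {\em split exact} if it takes
all short exact sequences to split exact ones. A {\em split $\cC$-category} is
an essentially small additive left $\cC$-module category $\cP$ such that
$-\ot P$ is split exact for every object $P$. This property passes to the
idempotent completion. The monoid $\cV(\cP)$ is then a fusion monoid, with
$[V][P]=[V\ot P]$.

\subsection{Principal extensions}

Let $A\neq 0$ be a right $\hH$-comodule algebra, i.e.\ a monoid in $\M^\hH$,
with coinvariant subalgebra $B$. We call $A$, or $B\subseteq A$,
{\em principal} if the extension is $\hH_R$-Galois and $A$ is a faithfully flat
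left $B$-module. Write $\M^\hH_A$ for the category of right $A$-modules in
$\M^\hH$, that is, of comodules of the flat $A$-coring $A\ot_RH$. By the Galois
coring structure theorem \cite[28.19]{BW}, $A$ is principal if and only if it
is a projective generator of $\M^\hH_A$. In this case $\Hom^\hH_A(A,-)$ is an
equivalence with the category of right $B$-modules.

Let $\cP(A)\subseteq\M^\hH_A$ be the full subcategory of direct summands of the
modules $A^n$. It is equivalent to the category of finitely generated projective
right $B$-modules. Suppose that $A$ is principal. For $V\in\cC$, the functor
$V\ot-$ has an exact right adjoint that preserves direct sums, namely tensoring
with a dual of $V$. So $V\ot-$ preserves $\cP(A)$. Since short exact sequences
of projective objects split, $\cP(A)$ is a split $\cC$-category. Therefore
$\cV(B)=\cV(\cP(A))$ is a fusion monoid, with the order unit $u_A=[B]$. The
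{\em associated module}
$$
\Gamma_A(V)=\Hom^\hH(V,A)\simeq\Hom^\hH_A(V\ot A,A)
$$
is the left $B$-module dual to the right $B$-module of class $[V]u_A$. A
comodule algebra map $A\to A'$ between principal extensions induces the module
functor $-\ot_AA'$, hence a homomorphism of fusion monoids.

The following converse is a variant of Ostrik's internal endomorphism algebra
\cite{Ost}, \cite[Sections~7.9--7.10]{EGNO}, and of the correspondence between
Galois extensions and monoidal functors \cite{Sch}.

\begin{lemma}\label{lem.end}
Let $\cP$ be a split $\cC$-category and $U$ an object whose class is an order
unit of $\cV(\cP)$.
\begin{enumerate}
\item There is a principal comodule algebra $A=A(\cP,U)$ and an equivalence of
module categories from the idempotent completion of $\cP$ to $\cP(A)$, taking
$U$ to $A$.
\item Let $(\cP',U')$ be another such pair. A module functor $F:\cP\to\cP'$ with
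an isomorphism $F(U)\simeq U'$ induces a comodule algebra map
$A(\cP,U)\to A(\cP',U')$. This map induces $\cV(F)$, and it is injective if $F$
is faithful.
\item A non-zero comodule algebra $A'$ that receives a comodule algebra map from
a principal one is principal, and $A(\cP(A'),A')\simeq A'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The functor $V\mapsto\cP(V\ot U,U)$ is exact, so it is represented by a
comodule $A$. The natural operation $(f,g)\mapsto f\circ(V\ot g)$, for
$f:V\ot U\to U$ and $g:W\ot U\to U$, makes $A$ a monoid in $\M^\hH$. Moving $W$
across by duality, one obtains bijections
$$
\cP(V\ot U,W\ot U)\simeq\Hom^\hH(V,W\ot A)\simeq\Hom^\hH_A(V\ot A,W\ot A).
$$
By the definition of the product, they make $V\ot U\mapsto V\ot A$ a fully
faithful module functor. Every object of $\cP$ is a summand of some $U^n$, so
this functor extends to an equivalence of the idempotent completion with
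$\cP(A)$. In particular each $V\ot A$ belongs to $\cP(A)$. These objects
generate $\M^\hH_A$, hence so does $A$.

Let $X\to X'$ be an epimorphism in $\M^\hH_A$. A morphism $A\to X'$ amounts to a
colinear map $\one\to X'$. The pullback $X\times_{X'}\one$ has a subcomodule $V$
of finite length that maps onto $\one$. Since $V\ot U\to U$ has a section, so
has $V\ot A\to A$. This section, followed by $V\ot A\to X$, lifts the given
morphism. Thus $A$ is projective.

(2) The functor $F$ gives maps $\cP(V\ot U,U)\to\cP'(V\ot U',U')$, natural in
$V$ and compatible with products and units. They are injective if $F$ is
faithful. For $V=\one$ this is the map of coinvariant subalgebras
$\End(U)\to\End(U')$, which induces $\cV(F)$.

(3) Let $A\to A'$ be the given map. Applying $-\ot_AA'$, we see that each
$V\ot A'$ lies in $\cP(A')$ and that $-\ot A'$ is split exact. So $\cP(A')$ is a
split $\cC$-category, and the construction in (1) returns $A'$.
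\end{proof}

\subsection{Free extensions of additive categories}

Let $\cN_0$ be a small additive category, with a family of pairs of non-zero
objects $(P_j,Q_j)$. For each $j$, adjoin freely either a morphism or an
isomorphism $P_j\to Q_j$. We call the resulting category $\cN$, which has the
same objects, a {\em free extension} of $\cN_0$. Let $I$ be the set of those
indices for which an isomorphism is adjoined. We write $HC_0(\cN)$ for the
direct sum of all endomorphism spaces modulo the differences $fg-gf$.

\begin{proposition}\label{prop.free}
For a free extension $\cN$ of $\cN_0$, the following hold.
\begin{enumerate}
\item The functor $\cN_0\to\cN$ is faithful, and $\cV(\cN)$ is the quotient of
$\cV(\cN_0)$ by the relations $[P_j]=[Q_j]$, $j\in I$.
\item If the maps $\bigoplus_{j\in I}K_n(k)\to K_n(\cN_0)$ given by the classes
$[P_j]-[Q_j]$ are injective for all $n\geq 0$, then their cokernels are the
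groups $K_n(\cN)$.
\item The kernel of $HC_0(\cN_0)\to HC_0(\cN)$ is spanned by the elements
$1_{P_j}-1_{Q_j}$, $j\in I$.
\item If $\cN_0$ is the free additive category on a set of objects, then the
categories of left and of right $\cN$-modules have global dimension at most
one.
\end{enumerate}
\end{proposition}

\begin{proof}
Assertions (1)--(3) are compatible with direct limits and with adjoining
generators one at a time. So we may assume that a single generator $P\to Q$ is
adjoined, and that all objects are summands of powers of one object $G$. We use
Bergman's reduction \cite{Ber2}. The algebra $D=\End(P\oplus Q\oplus G)$
contains $K=k\times k\times k$, spanned by the three projections. In $\cN$, the
endomorphism algebra of the same object is the coproduct $D\amalg_KE$. Here
$E=M_2(k)\times k$ for an isomorphism, and $E=T_2(k)\times k$ for a morphism,
where $T_2(k)$ is the algebra of triangular matrices.

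(1) By Bergman's theorem \cite[Section~2]{Ber1}, two rings containing a common
semisimple ring $K$ embed in their coproduct over $K$, and $\cV$ takes this
coproduct to a pushout of monoids. This gives (1); cf.\
\cite[Theorem~5.2]{Ber2}.

(2) Connective $K$-theory takes the coproduct of two rings that are right
faithfully flat over a left regular coherent ring to a homotopy pushout. This is
the form of Waldhausen's theorem \cite{Wal} proven by Burklund and Levy
\cite[Corollary~4.13]{BL}. For a morphism, the inclusion $K\subseteq E$ is an
equivalence on $K$-theory. For an isomorphism, the fibre of the induced map is
the $K$-theory of $k$, included by $(1,-1,0)$. The long exact sequence gives
(2).

(3) For a morphism, $D\amalg_KE$ retracts onto $D$. For an isomorphism, we must
extend every trace $\tau$ on $D$ with $\tau(1_P)=\tau(1_Q)$. We use the usual
cyclic reduction of words. There is a trace on $E$ which agrees with $\tau$ on
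$K$. Choose $K$-bimodule projections $\varepsilon$ of $D$ and $E$ onto $K$, with
kernels $\bar D$ and $\bar E$. The coproduct is the direct sum of $K$ and of the
alternating tensor products of $\bar D$ and $\bar E$ over $K$. Thus $\tau$ is
given on words of length at most one. Let it vanish on words of positive even
length, and define it inductively on the longer odd words by
\begin{equation}\label{eq.trace}
\tau(dwd')=\tau(\varepsilon(d'd)w),
\end{equation}
where $d$ and $d'$ are the first and the last letter. Induction on the length
shows that this is well defined and that $\tau$ vanishes on commutators with
$K$. If $w$ begins and ends in $\bar E$, then \eqref{eq.trace} holds for all
$d,d'\in D$. Indeed, both sides vanish if one of $d,d'$ is in $K$ and the other
in $\bar D$, and they agree if both are in $K$. Such products $dwd'$ span the
coproduct together with $D$. So $\tau$ vanishes on commutators with $D$, and by
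symmetry on those with $E$. Hence it is a trace.

(4) An extension of $\cN$-modules $0\to Y\to Z\to X\to0$ splits over $\cN_0$.
It is described by one off-diagonal block for each generator. These blocks are
arbitrary, since a triangular matrix with invertible diagonal blocks is
invertible. Thus $\Ext^1(X,Y)$ is a quotient of
$\prod_j\Hom_k(X(P_j),Y(Q_j))$, naturally in $Y$. It follows that $\Ext^1(X,-)$
preserves epimorphisms, so $\Ext^2(X,-)=0$. The same applies to the opposite
category.
\end{proof}

\section{Split exact functors and $\hH$-cleft extensions}

An injective comodule of a coalgebra is determined by its socle, and injective
comodules correspond to exact functors \cite{Tak}. In this section we prove a
version of these facts for functors with values in any additive category,
keeping track of natural transformations.

For $S\in\Irr$, let $I_S$ be an injective hull of $S$ in $\M^\hH$, and put
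$h_S(V)=\Hom^\hH(V,I_S)^*$. This is an exact functor from $\cC$ to finite
dimensional vector spaces. The dimension of $h_S(V)$ is the multiplicity of $S$
in $V$, and $h_S(S)=k$ canonically. For objects $Y_S$ of an additive category,
the functor
$$
\bigoplus_{S\in\Irr}h_S\ot_kY_S
$$
is called {\em standard}. The sum is finite at each object of $\cC$. A standard
functor is split exact, and its value at $S$ is $Y_S$.

By a {\em splitting} of a sequence $X'\xrightarrow{i}X\xrightarrow{p}X''$ we
mean a pair $(r,s)$ such that $ri=1$, $ps=1$ and $ir+sp=1$.

\begin{lemma}\label{lem.exact}
Let $\cT$ be an essentially small additive category.
\begin{enumerate}
\item Every split exact functor $F:\cC\to\cT$ is isomorphic to
$\bigoplus_Sh_S\ot_kF(S)$, by an isomorphism which is the identity at each
$S\in\Irr$.
\item There is a set $\Omega\supseteq\Irr$, with maps $d_0,d_1:\Omega\to\Irr$
restricting to the identity on $\Irr$ and depending only on $\cC$, with the
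following property. Natural transformations $\alpha:F\to G$ between standard
functors correspond bijectively to arbitrary families of {\em coordinates}
$$
\alpha_\omega:F(d_0\omega)\to G(d_1\omega),\qquad\omega\in\Omega .
$$
The coordinate $\alpha_S$, for $S\in\Irr$, is the component of $\alpha$ at $S$,
and $\alpha$ is invertible if and only if all the $\alpha_S$ are. The bijection
is compatible with functors $\cT\to\cT'$.
\item Let $0\to F'\xrightarrow{i}F\xrightarrow{p}F''\to0$ be a sequence of split
exact functors, which is split exact at every object. Then it has a natural
splitting $(r_0,s_0)$. Every natural splitting equals $(r_0+\xi p,\,s_0-i\xi)$,
for a unique natural transformation $\xi:F''\to F'$, and every $\xi$ occurs.
\end{enumerate}
\end{lemma}

\begin{proof}
The Yoneda embedding identifies the objects of $\cT$ with projective objects in
the Grothendieck category of right $\cT$-modules. A split exact functor $F$
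extends by direct limits to an exact functor from $\M^\hH$ to this category.
For every comodule $X$, the module $F(X)$ is projective. Indeed, the socle
filtration of $X$ is exhaustive, and $F$ takes its layers to direct sums of the
projective modules $F(S)$.

Let $Y\in\cT$. A natural transformation $F\to h_S\ot_kY$ is a family of
morphisms $t_f:F(V)\to Y$, linear in $f:V\to I_S$, such that $t_{fg}=t_fF(g)$.
Since $f$ factors through a subcomodule of $I_S$ of finite length, such families
are exactly those of the form $t_f=tF(f)$. Thus
\begin{equation}\label{eq.nat}
\Nat\Big(F,\bigoplus_Sh_S\ot_kY_S\Big)\simeq\prod_S\Hom(F(I_S),Y_S).
\end{equation}
Note also that, by the five lemma, a transformation between split exact functors
is invertible as soon as it is invertible at all simple objects.

(1) The monomorphism $F(S)\to F(I_S)$ has the projective cokernel $F(I_S/S)$, so
it has a retraction. By \eqref{eq.nat}, these retractions define a
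transformation $F\to\bigoplus_Sh_S\ot_kF(S)$ which is the identity at simple
objects.

(2) If $F$ is standard, then $F(I_S)=\bigoplus_Th_T(I_S)\ot_kF(T)$. Choose a
basis of each vector space $h_T(I_S)$. For $T=S$, let it contain the image of
$1\in h_S(S)$, and identify this basis vector with $S$. Let $\Omega$ be the
disjoint union of the bases, with $d_0=T$ and $d_1=S$ on the basis of
$h_T(I_S)$. Then \eqref{eq.nat} is the required bijection. Each matrix entry of
a component of $\alpha$ is a finite linear combination of coordinates, with
coefficients that depend only on $\cC$. This gives the compatibility with
functors.

(3) The monomorphism $F'(I_S)\to F(I_S)$ has the projective cokernel
$F''(I_S)$. By \eqref{eq.nat}, every transformation from $F'$ to a standard
functor therefore extends to $F$. Applied to the isomorphism in (1), this yields
a natural retraction $r_0$ of $i$. A retraction $r$ determines a unique natural
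$s$ with $sp=1-ir$, and two retractions differ by $\xi p$ for a unique $\xi$.
\end{proof}

As a first application, the normal basis property can be tested on simple
comodules.

\begin{theorem}\label{thm.cleft}
For a principal extension $B\subseteq A$, the following statements are
equivalent.
\begin{enumerate}
\item The extension is $\hH$-cleft.
\item There is an algebra map $L\to B$ such that
$\Gamma_A(S)\simeq\Hom_{-,L}(S,B)$ as left $B$-modules, for all $S\in\Irr$.
\end{enumerate}
If $\hH$ is a Hopf algebra, they are equivalent to the equalities
$[S]u_A=(\dim S)\,u_A$ in $\cV(B)$, for all $S\in\Irr$.
\end{theorem}

\begin{proof}
By \cite[Theorem~3.12]{BB}, a Galois extension is cleft if and only if
$A\simeq B\ot_LH$ as a left $B$-module and right $\hH$-comodule, for some
$L$-ring structure of $B$. By \cite[Lemma~5.3]{BB},
$\Hom^\hH(V,B\ot_LH)\simeq\Hom_{-,L}(V,B)$, naturally and left $B$-linearly. So
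an isomorphism $A\simeq B\ot_LH$ is the same as an isomorphism between the
functors $\Gamma_A$ and $\Hom_{-,L}(-,B)$ from $\cC$ to left $B$-modules.

Objects of $\cC$ have duals on both sides, so they are finitely generated
projective right $L$-modules. Hence both functors are split exact, with values
in the opposite of the category of finitely generated projective left
$B$-modules. By Lemma~\ref{lem.exact}~(1), they are isomorphic if and only if
their values at simple objects are. For a Hopf algebra, $L=k$.
\end{proof}

\section{Principal extensions with prescribed projective modules}

The aim of this section is to construct split $\cC$-categories from generators
and relations, and to show that nothing is added to or lost from the prescribed
fusion monoid.

Start with an idempotent complete split $\cC$-category $\cP_0$, possibly zero,
and a set $X$. Let $\Sigma$ be a set of pairs $(a,b)$ of non-zero elements of the
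fusion monoid $\cV(\cP_0)\oplus\Lambda^{(X)}$. Denote by $M$ the quotient of
this monoid by the relations
\begin{equation}\label{eq.rel}
[T]a=[T]b,\qquad T\in\Irr,\ (a,b)\in\Sigma .
\end{equation}
It inherits the action of $\Lambda$. Consider the module category
$\cP_1=\cP_0\times\cC^{(X)}$, where $\cC^{(X)}$ is a direct sum of copies of
$\cC$. Write $V_x$ for the object $V$ in the copy labelled by $x$, and give it
the class $[V]x$. For each $a\in\cV(\cP_0)\oplus\Lambda^{(X)}$, choose an object
$P_a$ of $\cP_1$ of class $a$. Finally, let $\cD$ be the free additive category
on objects $[S,x]$, $S\in\Irr$, $x\in X$, and put $\cN_0=\cP_0\times\cD$. Then
$\cV(\cN_0)=\cV(\cP_0)\oplus\Lambda^{(X)}$.

\begin{proposition}\label{prop.univ}
There is a split $\cC$-category $\cP$, with a module functor $\cP_1\to\cP$, such
that the following hold.
\begin{enumerate}
\item Let $G:\cP_1\to\cQ$ be a module functor to a split $\cC$-category, and let
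isomorphisms $G(P_a)\to G(P_b)$ be given for $(a,b)\in\Sigma$. Then $G$ extends
to a module functor $\cP\to\cQ$, taking distinguished isomorphisms $P_a\to P_b$
of $\cP$ to the given ones.
\item There is a free extension $\cN$ of $\cN_0$, with one adjoined isomorphism
for each relation \eqref{eq.rel}, and there are functors $\Phi:\cP\to\cN$ and
$\Psi:\cN\to\cP$ such that $\Psi\Phi$ is isomorphic to the identity. On $\cP_0$
the functor $\Phi$ is the canonical one, and on the copy of $\cC$ labelled by
$x$ it is $\bigoplus_Sh_S\ot_k[S,x]$.
\item The functor $\cP_0\to\cP$ is faithful, and the canonical homomorphism
$M\to\cV(\cP)$ is bijective.
\end{enumerate}
\end{proposition}

\begin{proof}
By strictification, we may assume that $\cC$ and the module category $\cP_1$ are
small and strict. Let $\cE$ be the set of all short exact sequences
$E=(E'\to E^\circ\to E'')$ in the individual copies of $\cC$. The category $\cP$
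has the same objects as $\cP_1$. It is obtained by adjoining, for every
$Y\in\cC$,
\begin{itemize}
\item[(a)] a splitting $(r_{E,Y},s_{E,Y})$ of $Y\ot E$, for each $E\in\cE$;
\item[(b)] an isomorphism $\alpha_{\sigma,Y}:Y\ot P_a\to Y\ot P_b$, for each
$\sigma=(a,b)\in\Sigma$;
\end{itemize}
subject to the relations which state that these morphisms are natural in $Y$.
The distinguished isomorphisms are the $\alpha_{\sigma,\one}$.

For $Z\in\cC$, put $Z\ot r_{E,Y}=r_{E,Z\ot Y}$, and similarly for the other
generators. This preserves the relations, so it extends the endofunctor $Z\ot-$
to $\cP$. For $g:Z\to Z'$, the family $g\ot-$ commutes with the new generators,
by their naturality with respect to $g\ot Y$. Thus $\cP$ is a module category.
The functor $-\ot P$ is split exact for $P\in\cP_0$ by assumption, and for
$P=V_x$ by (a). Every object is a direct sum of such objects, so $\cP$ is split.

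(1) Each sequence $G(E)$, $E\in\cE$, is the tensor product of a short exact
sequence in $\cC$ with some $G(\one_x)$. So it has a splitting in $\cQ$. Choose
one, and send the generators with index $Y$ to the tensor products of $Y$ with
the chosen splittings and the given isomorphisms. These satisfy the relations
and are compatible with the action of $\cC$.

(2) Let $J:\cP_1\to\cN_0$ be the identity on $\cP_0$ and the standard functor
$\bigoplus_Sh_S\ot_k[S,x]$ on the copy labelled by $x$. For every object $P$ of
$\cP_1$, the functor $J(-\ot P):\cC\to\cN_0$ is split exact. Using
Lemma~\ref{lem.exact}, fix an isomorphism of each of these functors with a
standard one, and a natural splitting of each sequence $J(-\ot E)$, $E\in\cE$.

Let $\Theta:\cN_0\to\cT$ be any functor to an essentially small additive
category. By the definition of $\cP$, an extension of $\Theta J$ to $\cP$
consists of natural splittings of the sequences $\Theta J(-\ot E)$ and of
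natural isomorphisms $\Theta J(-\ot P_a)\to\Theta J(-\ot P_b)$. By
Lemma~\ref{lem.exact}~(3), the splittings correspond to arbitrary
transformations $\Theta J(-\ot E'')\to\Theta J(-\ot E')$. By
Lemma~\ref{lem.exact}~(2), all these data correspond to a family of
coordinates. The coordinates are morphisms between the images under $\Theta$ of
specified objects of $\cN_0$. The only condition on them is that the coordinates
$$
\Theta J(T\ot P_a)\to\Theta J(T\ot P_b),\qquad T\in\Irr,\ (a,b)\in\Sigma,
$$
be invertible. The objects $J(T\ot P_a)$ and $J(T\ot P_b)$ have classes $[T]a$
and $[T]b$, and they are non-zero by \eqref{eq.nonzero}.

Let $\cN$ be the free extension of $\cN_0$ by these coordinates, omitting those
with a zero source or target. We have obtained a bijection, natural in
$(\cT,\Theta)$,
\begin{equation}\label{eq.bij}
\{\textrm{extensions of }\Theta\textrm{ to }\cN\}\simeq
\{\textrm{extensions of }\Theta J\textrm{ to }\cP\}.
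\end{equation}
Let $\Phi:\cP\to\cN$ correspond to the identity functor of $\cN$. By naturality,
\eqref{eq.bij} is composition with $\Phi$.

Now take $\cT=\cP$, and let $\Theta$ be the canonical functor on $\cP_0$, with
$\Theta[S,x]=S_x$. The functors $V\mapsto V_x$ from $\cC$ to $\cP$ are split
exact. By Lemma~\ref{lem.exact}~(1), $\Theta J$ is therefore isomorphic to the
canonical functor $\cP_1\to\cP$. The latter is bijective on objects.
Conjugating the identity functor of $\cP$ by this isomorphism, we obtain an
extension of $\Theta J$ to $\cP$ which is isomorphic to the identity. By
\eqref{eq.bij} it has the form $\Psi\Phi$.

(3) By Proposition~\ref{prop.free}~(1), the composite $\cP_0\to\cP\to\cN$ is
faithful and $\cV(\cN)=M$. The relations \eqref{eq.rel} hold in $\cV(\cP)$, so
there is a canonical $\Lambda$-linear map $M\to\cV(\cP)$. Its composite with
$\cV(\Phi)$ is the identity of $M$, as one sees on generators. The map
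$\cV(\Phi)$ is injective by (2). Hence both maps are bijective.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm.main}
Let $\hH$ be a locally finite Hopf algebroid and $M$ a fusion monoid with an
order unit $u$. There exists a principal extension $B\subseteq A$ such that
\begin{enumerate}
\item $\cV(B)\simeq M$ as fusion monoids, with $u_A$ corresponding to $u$;
\item $B$ is left and right hereditary;
\item for every principal extension $B'\subseteq A'$, every homomorphism of
fusion monoids $\varphi:M\to\cV(B')$ with $\varphi(u)=u_{A'}$ is induced by a
comodule algebra map $A\to A'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\cP_0=0$ and $X=M\setminus\{0\}$. By \eqref{eq.nonzero} and conicality,
the canonical surjection $\Lambda^{(X)}\to M$ sends only $0$ to $0$. Let $\Sigma$
consist of all pairs of non-zero elements with the same image. Then the quotient
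by \eqref{eq.rel} is $M$. Let $\cP$ be given by Proposition~\ref{prop.univ}, and
put $A=A(\cP,\one_u)$. Assertion (1) follows from
Proposition~\ref{prop.univ}~(3) and Lemma~\ref{lem.end}~(1).

Every object of $\cP$ is a summand of a power of $\one_u$, so $B$-modules are
the same as $\cP$-modules, on either side. Restriction along $\Psi$ and
restriction along $\Phi$ are exact, and their composite is isomorphic to the
identity on $\cP$-modules. Hence the Yoneda groups $\Ext^2$ over $\cP$ embed in
those over $\cN$. The latter vanish by Proposition~\ref{prop.free}~(4). This
proves (2).

For (3), choose objects $Q_x\in\cP(A')$ of class $\varphi(x)$, with $Q_u=A'$.
Let $G:\cP_1\to\cP(A')$ be the module functor $V_x\mapsto V\ot Q_x$. Since
$\varphi$ is a homomorphism, $G(P_a)\simeq G(P_b)$ for all $(a,b)\in\Sigma$. Now
apply Proposition~\ref{prop.univ}~(1) and Lemma~\ref{lem.end}~(2).
\end{proof}

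There is also a relative form of the theorem, in which one starts with an
arbitrary principal extension.

\begin{theorem}\label{thm.rel}
Let $B'\subseteq A'$ be a principal extension and $\varphi:\cV(B')\to M$ a
homomorphism of fusion monoids, such that $\varphi^{-1}(0)=\{0\}$ and
$\varphi(u_{A'})$ is an order unit. Then $A'$ is a comodule subalgebra of a
principal extension $B\subseteq A$ with $\cV(B)\simeq M$, in such a way that the
inclusion induces $\varphi$.
\end{theorem}

\begin{proof}
Take $\cP_0=\cP(A')$ and $X=M\setminus\{0\}$. The surjection
$\cV(\cP_0)\oplus\Lambda^{(X)}\to M$ sends only $0$ to $0$. Let $\Sigma$ consist
of all pairs of non-zero elements with the same image, and put $A=A(\cP,A')$.
The claim follows from Proposition~\ref{prop.univ}~(3) and Lemma~\ref{lem.end}.
\end{proof}

Recall that a {\em fir} is a ring in which all left and all right ideals are
free of a unique rank \cite{Coh}. By a {\em dimension function} we mean a ring
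homomorphism $\Gr\to\ZZ$ which is positive on $\Irr$.

\begin{corollary}\label{cor.nim}
\begin{enumerate}
\item Let $\rho:\Lambda\to M_r(\NN)$, $r\geq1$, be a homomorphism of semirings.
There is a principal extension of a hereditary algebra $B$ such that
$\cV(B)\simeq\NN^r$, with $\Lambda$ acting by $\rho$.
\item A function $d$ on the objects of $\cC$ comes from a dimension function if
and only if there is a principal extension of a fir, in which every
$\Gamma_A(V)$ is free of rank $d(V)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Theorem~\ref{thm.main} to $M=\NN^r$ and $u=(1,\dots,1)$. Fusion
monoid structures on $\NN$ are the same as dimension functions. For a fir,
$(\cV(B),[B])=(\NN,1)$. Conversely, a left and right hereditary algebra with this
property is a fir, since its projective modules are direct sums of finitely
generated ones (Albrecht's theorem, cf.\ \cite[Section~2.1]{Coh}). So (2) is the
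case $r=1$.
\end{proof}

\begin{remark}
Only the category $\cC$ enters the constructions. They apply to any tensor
category over an algebraically closed field, in the sense of \cite{EGNO}, if a
principal extension is taken to mean an algebra in the ind-completion which is a
projective generator of its modules. The analogue of Corollary~\ref{cor.nim}~(1)
with $B$ finite dimensional and semisimple is false. It fails, for instance, for
$r=1$ and vector spaces graded by a finite group with a cohomologically
non-trivial associator, and for the tadpole graphs of $\mathfrak{sl}_2$ at odd
levels \cite{Ost}.
\end{remark}

Galois objects of finite dimensional Hopf algebras are cleft \cite{KC}, while
those of infinite dimensional ones need not be \cite{Bic}. The next corollary
delimits the range of normal basis theorems over non-commutative bases.

\begin{corollary}\label{cor.hopf}
Let $H$ be a Hopf algebra with a bijective antipode over an algebraically closed
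field.
\begin{enumerate}
\item All principal $H$-extensions of firs are cleft if and only if $\dim$ is
the only dimension function on $\Gr$.
\item If the trivial comodule is the only simple one, then all principal
$H$-extensions are cleft. Otherwise, for every $m\geq1$, there is a principal
extension $B\subseteq A$ such that $K_0(B)=\ZZ[B]\simeq\ZZ$, every $\Gamma_A(V)$
is stably free of rank $\dim V$, and $M_j(B)\subseteq M_j(A)$ is cleft if and
only if $j\geq m$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) and the first claim in (2) follow from Theorem~\ref{thm.cleft} and
Corollary~\ref{cor.nim}. Let $d$ be the least dimension of a non-trivial simple
comodule. For $x,y\in\Lambda$, put $x\sim y$ if $x=y$ or
$\dim x=\dim y\geq md$. The quotient $M=\Lambda/\!\sim$ is a fusion monoid with
the order unit $u=[\one]$, and $\dim$ identifies its group completion with
$\ZZ$. Let $A$ realise $(M,u)$. Then $M_j(A)$ realises $(M,ju)$. By
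Theorem~\ref{thm.cleft}, it is cleft if and only if
$j[S]\sim j(\dim S)[\one]$ for all non-trivial simple $S$, that is, if and only
if $jd\geq md$.
\end{proof}

\section{Principal extensions of simple algebras}

An algebra $B\neq0$ is {\em purely infinite simple} if it is not a division ring
and, for every non-zero $b\in B$, there are $x,y\in B$ with $xby=1$ (cf.\
\cite{AGP}). In any $\hH$-extension, $B$ commutes with the image of $R$ in $A$.
We call the extension {\em irreducible} if this image is the whole centraliser
of $B$ in $A$.

\begin{theorem}\label{thm.simple}
Let $\hH$ be a locally finite Hopf algebroid, $G$ any left $\Gr$-module and
$g\in G$. There exists an irreducible principal extension $B\subseteq A$, with
$B$ purely infinite simple, and an isomorphism of $\Gr$-modules
$K_0(B)\simeq G$ taking $[B]$ to $g$.
\end{theorem}

For the proof, write $e$ for the neutral element of $G$, and let
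$M_G=G\sqcup\{0\}$ be the monoid obtained by adjoining a new neutral element.
Let the non-zero elements of $\Lambda$ act on $G$ as given. Then $M_G$ is a
fusion monoid with group completion $G$. Every element of $M_G$ is a summand of
every non-zero element; in particular, $g$ is an order unit. In this section, a
principal extension is {\em admissible} if it comes with an isomorphism
$(\cV(B),u_A)\simeq(M_G,g)$. An embedding of admissible extensions is an
injective comodule algebra map that induces the identity of $M_G$.

In the first lemma we add a large representation of trivial class to the
identity functor. This device is borrowed from the theory of purely infinite
$C^*$-algebras.

\begin{lemma}\label{lem.full}
Every admissible extension $B\subseteq A$ embeds in an admissible extension
$B'\subseteq A'$ such that, for every non-zero $b\in B$, there are $x,y\in B'$
with $xby=1$.
\end{lemma}

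\begin{proof}
Fix an infinite cardinal $\kappa\geq\dim B$. Let $\cO$ be the category of exact
functors from $\cC$ to vector spaces of dimension at most $\kappa$, with the
action $(Y\ot F)(V)=F(V\ot Y)$. It is idempotent complete, and it is a split
$\cC$-category by Lemma~\ref{lem.exact}~(3). For $P\in\cP(A)$, put
$\theta(P)=\Hom^\hH_A(A,P)\ot_kk^{(\kappa)}$. The functor $\theta$ takes non-zero
objects to spaces of dimension $\kappa$, and non-zero morphisms to maps of rank
$\kappa$. It defines a module functor
$$
\psi:\cP(A)\to\cO,\qquad\psi(P)=\theta(-\ot P).
$$
Regard a non-zero $b\in B$ as an endomorphism of $A$. For $S\in\Irr$ we have
$S\ot b\neq0$, so there are endomorphisms $x_S,y_S$ of $\theta(S\ot A)$ such
that $x_S\,\theta(S\ot b)\,y_S=1$. By Lemma~\ref{lem.exact}~(1) and (2), they are
components of endomorphisms $x,y$ of $\psi(A)$, and $x\psi(b)y$ is invertible.
Thus the identity of $\psi(A)$ factors through $\psi(b)$.

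Apply Proposition~\ref{prop.univ} to $\cP_0=\cP(A)\times\cO$ and $X=\emptyset$,
with $\Sigma$ consisting of the pairs $((e,0),(0,z))$, for all non-zero
$z\in\cV(\cO)$. The monoid $M_G$ maps onto the resulting quotient of
$M_G\oplus\cV(\cO)$. This map has a left inverse, induced by $(m,0)\mapsto m$
and $(m,z)\mapsto m+e$ for $z\neq0$. Hence $\cV(\cP)\simeq M_G$. The module
functor
$$
F:\cP(A)\to\cP,\qquad P\mapsto(P,\psi(P)),
$$
is faithful. It induces the identity of $M_G$, because $m+e=m$ for $m\in G$. So
$A$ embeds in the admissible extension $A'=A(\cP,F(A))$.

The identity of the non-zero object $(0,\psi(A))$ factors through $F(b)$. Since
$\cV(\cP)\simeq M_G$, this object has $F(A)$ as a direct summand. Therefore the
identity of $F(A)$ factors through $F(b)$, as required.
\end{proof}

\begin{lemma}\label{lem.outer}
Every admissible extension $B\subseteq A$ embeds in an admissible extension
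$B'\subseteq A'$ such that every element of $A$ that commutes with $B'$ lies in
the image of $R$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop.univ} to $\cP_0=\cP(A)$, $X=\emptyset$ and
$\Sigma=\{(g,g)\}$, with $P_g=A$. Then $A$ embeds in the admissible extension
$A'=A(\cP,A)$. The distinguished automorphism of $A$ is an element $t\in B'$.

Let $\tilde A=A\oplus(A\ot A)$ be the square-zero extension of $A$ by the
$A$-bimodule $A\ot A$ in $\M^\hH$. It is principal by Lemma~\ref{lem.end}~(3),
and $1+1\ot1$ is an invertible coinvariant element of it. By
Proposition~\ref{prop.univ}~(1) and Lemma~\ref{lem.end}~(2), the inclusion
$A\to\tilde A$ extends to a comodule algebra map $A'\to\tilde A$ that takes $t$
to $1+1\ot1$.

If $a\in A$ commutes with $t$, it follows that $a\ot1=1\ot a$ in $A\ot A$. The
unit map $R\to A$ is injective, since $R$ is a simple comodule. The class
$\bar a\in A/R$ then satisfies $\bar a\ot1=0$ in $(A/R)\ot A$. The map
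$A/R\to(A/R)\ot A$ is injective by the exactness of the tensor product. Hence
$\bar a=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.simple}]
By Theorem~\ref{thm.main} there is an admissible extension $B_0\subseteq A_0$.
Apply Lemmas~\ref{lem.full} and~\ref{lem.outer} alternately to obtain a chain
$A_0\subseteq A_1\subseteq\cdots$, and let $A$ be its union. It is principal by
Lemma~\ref{lem.end}~(3), and $B=\bigcup_nB_n$. Since $\cV$ commutes with direct
limits, $(\cV(B),u_A)\simeq(M_G,g)$. This gives the claim about $K_0(B)$, and
shows that $B$ is not a division ring. Every element of $A$ lies in some $A_n$,
so the two lemmas imply that $B$ is purely infinite simple and that the extension
is irreducible.
\end{proof}

\section{The Chern-Galois character and characteristic classes}

For a principal extension $B\subseteq A$, the {\em Chern-Galois character} is
the family of maps
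$$
\Gr\longrightarrow K_0(B)\xrightarrow{\ \mathrm{ch}_{2n}\ }HC_{2n}(B),
\qquad n\geq0,
$$
where the first map is $[V]\mapsto[V]u_A$ and the second is the Chern character
in cyclic homology \cite[Section~8.3]{Lod}. Up to conventions about sides and
duals, these are the maps computed from strong connections in \cite{BH} and,
relative to the subalgebra $k$ of $B$, in \cite{BB2}. By the kernel of the
character we mean the intersection of their kernels. It records all the integral
linear relations among the Chern characters of associated modules.

\begin{theorem}\label{thm.chern}
Let $k$ have characteristic zero.
\begin{enumerate}
\item For the extensions constructed in Theorem~\ref{thm.main}, the map
$K_0(B)\ot_\ZZ k\to HC_{2n}(B)$ is injective for every $n\geq0$.
\item A subgroup $\mathfrak a\subseteq\Gr$ is the kernel of the Chern-Galois
character of a principal extension if and only if it is a left ideal and
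$\Gr/\mathfrak a$ is torsion-free.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Here $\cN_0=\cD$, so $HC_0(\cN_0)$ is the vector space with basis
$\Irr\times X$. Its quotient by the relations \eqref{eq.rel} is
$K_0(B)\ot_\ZZ k$. By Proposition~\ref{prop.free}~(3), this quotient embeds in
$HC_0(\cN)$. The embedding is the composite of $\mathrm{ch}_0$ and $HC_0(\Phi)$,
which proves the claim for $n=0$. The general case follows, because
$\mathrm{ch}_0$ factors through $\mathrm{ch}_{2n}$ by means of Connes'
periodicity operator.

(2) The endofunctor $V\ot-$ of $\cP(A)$ induces an endomorphism of $HC_{2n}(B)$,
by Morita invariance, and the Chern character is natural with respect to it. So
the kernel is a left ideal. The quotient by it embeds in a vector space over
$k$, hence it is torsion-free. Conversely, let $G=\Gr/\mathfrak a$, and apply
Theorem~\ref{thm.main} to $M_G$ with the class of $[\one]$ as the order unit. The
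map $\Gr\to K_0(B)=G$ is the projection, and $G$ embeds in $G\ot_\ZZ k$. The
claim follows from (1).
\end{proof}

A {\em characteristic class with values in $K_n$} assigns to every principal
extension $B\subseteq A$ an element $c(A)\in K_n(B)$, compatibly with all
comodule algebra maps. Write $K_n^{\mathrm{ex}}(\cC)$ for Quillen's $K$-groups of
the abelian category $\cC$. By d\'evissage \cite{Qui}, the inclusion of the
semisimple objects induces an isomorphism
$\Gr\ot_\ZZ K_n(k)\simeq K_n^{\mathrm{ex}}(\cC)$, and the functors $h_S$ induce
its inverse. An element $z\in K_n^{\mathrm{ex}}(\cC)$ defines a characteristic
class $c_z$, whose value at $A$ is the image of $z$ under the exact functor
$-\ot A:\cC\to\cP(A)$.

For classical principal bundles, the $K$-theory of the classifying space is the
completion of the representation ring \cite{AS}. Over non-commutative bases
there is no completion.

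\begin{theorem}\label{thm.classes}
For every $n\geq0$, the map $z\mapsto c_z$ is a bijection from
$K_n^{\mathrm{ex}}(\cC)\simeq\Gr\ot_\ZZ K_n(k)$ onto the set of characteristic
classes with values in $K_n$.
\end{theorem}

\begin{proof}
Let $\nu$ be a function from $\Irr$ to the positive integers. Apply
Proposition~\ref{prop.univ} to $\cP_0=0$ and
$$
X=\{u\}\sqcup\{p_S\mid S\in\Irr\},\qquad
\Sigma=\{([S]u+p_S,\ \nu(S)u)\mid S\in\Irr\}.
$$
In the resulting monoid, $[T]u$ is a summand of $\nu(T)u$ and $[T]p_S$ is a
summand of $\nu(S)[T]u$. So $u$ is an order unit, and we obtain a principal
extension $B_\nu\subseteq A_\nu=A(\cP,\one_u)$. By
Proposition~\ref{prop.univ}~(1), there is a comodule algebra map from $A_\nu$ to
a principal extension $A$ whenever $[S]u_A$ is a summand of $\nu(S)u_A$ for all
$S$. Thus every principal extension receives a map from some $A_\nu$, and there
is a map $A_{\nu'}\to A_\nu$ whenever $\nu'\geq\nu$.

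We claim that $z\mapsto c_z(A_\nu)$ is a bijection onto $K_n(B_\nu)=K_n(\cP)$.
The group $K_n(\cN_0)$ is a direct sum of copies of $\Gr\ot_\ZZ K_n(k)$, one for
each $x\in X$. The isomorphisms adjoined in $\cN$ are indexed by pairs
$(T,S)\in\Irr\times\Irr$, and the corresponding differences of classes are
$$
[T]p_S+[T][S]u-\nu(S)[T]u .
$$
Hence the map in Proposition~\ref{prop.free}~(2), followed by the projection
onto the copies labelled by the $p_S$, is bijective. So that map is injective,
and the copy labelled by $u$ maps isomorphically onto $K_n(\cN)$. By the
description of $\Phi$ in Proposition~\ref{prop.univ}~(2), this means that the
composite
$$
K_n^{\mathrm{ex}}(\cC)\longrightarrow K_n(\cP)\xrightarrow{K_n(\Phi)}K_n(\cN)
$$
is bijective. The second map is injective, since $\Psi\Phi$ is isomorphic to the
identity. This proves the claim.

In particular $z\mapsto c_z$ is injective. Let $c$ be any characteristic class.
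For each $\nu$ there is a unique $z_\nu$ such that
$c(A_\nu)=c_{z_\nu}(A_\nu)$. The maps $A_{\nu'}\to A_\nu$ show that
$z_{\nu'}=z_\nu$ for $\nu'\geq\nu$. The functions $\nu$ form a directed set, so
$z_\nu=z$ does not depend on $\nu$. Since every principal extension receives a
map from some $A_\nu$, we conclude that $c=c_z$.
\end{proof}

\begin{remark}
Local finiteness is used in an essential way in Lemma~\ref{lem.exact}, and no
claim is made here about Hopf algebroids without this property. Nor is it
claimed that the simple algebras in Theorem~\ref{thm.simple} are hereditary.
\end{remark}

\end{document}
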